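# A Mukai theorem for Nikulin-type orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all finite groups of symplectic automorphisms of Nikulin-type orbifolds, together with their coinvariant lattices. The group $GL_4(\mathbb F_2)\cong A_8$, acting on 16 points, plays the role that $M_{23}$ plays for K3 surfaces. There are exactly eight maximal groups, and the largest has order 1344. We also determine all groups induced from manifolds of K3$^{[2]}$-type. No computer calculation is used.

## 1. Introduction

Let $X$ be a manifold of K3$^{[2]}$-type with a symplectic involution $\iota$. The terminalization $Y$ of $X/\iota$ is a *Nikulin orbifold*, and its deformations are the *Nikulin-type orbifolds*. If $\iota$ is central in a finite symplectic group $\widehat G$ of $X$, then $\widehat G/\langle\iota\rangle$ acts on $Y$. Such actions and their deformations are called *standard*.

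### Previous results

- Piroddi [Pi] described the standard actions with $|\widehat G|=4$. Their coinvariant lattices are, up to sign, $D_4(2)$ and $D_6(2)$. She also gave a lattice criterion for the existence of these involutions.
- Menet and Rieß [MR2] determined the wall divisors and found a non-standard involution acting as a reflection.
- Brandhorst, Menet and Muller [BMM] proved that the monodromy group is maximal. By computer, they classified single symplectic automorphisms of finite order up to deformation. They found two further non-standard ones: an automorphism of order 5 and an involution with coinvariant lattice $D_{10}(2)$.

Arbitrary finite groups were classified by Mukai [Mu] for K3 surfaces and by Höhn and Mason [HM] for K3$^{[2]}$-type. To my knowledge, for Nikulin-type orbifolds only cyclic groups had been classified.

### New results

Root lattices are positive definite. The *norm* of $x$ is $x^2=(x,x)$, and a *root* is a vector of norm 2. We write $\Lambda^*$, $\Lambda^G$ and $\Lambda_G=(\Lambda^G)^\perp$ for the dual, invariant and coinvariant lattices. For a Nikulin-type orbifold $N$, let $L$ be $H^2(N,\mathbb Z)$ with the **negative** of the Beauville–Bogomolov form.

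Put $\Omega=\mathbb F_2^4$. Let $\mathcal R_1$ consist of $\emptyset$, $\Omega$ and the 30 affine hyperplanes. For $x\in\mathbb Z^\Omega$, let $\operatorname{odd}(x)=\{p: x_p\text{ is odd}\}$. The Barnes–Wall lattice is
$$B=\Big\{x\in\mathbb Z^\Omega:\ \operatorname{odd}(x)\in\mathcal R_1,\ \sum x_p\equiv0 \bmod 4\Big\},\qquad (x,y)=\tfrac12\sum x_py_p .$$
The group $GL(\Omega)$ acts on $B$ by permuting coordinates. Orbits on $\Omega$ always include $\{0\}$.

**Theorem 1.** *Let $G$ be a finite group of symplectic automorphisms of a Nikulin-type orbifold $N$. Then one of the following holds.*

**(A)** *$G$ is isomorphic to a subgroup of $GL(\Omega)$ with at least 3 orbits on $\Omega$, and $L_G\cong B_G$ equivariantly. In particular $H^2(N,\mathbb Q)$ is the permutation representation $\mathbb Q^\Omega$.*

**(B)** *$G$ is isomorphic to a subgroup of $C_2\times H$ projecting onto both factors. Here $H\subset GL(\Omega)$ has at least 4 orbits, and each element of order 3 in $H$ fixes a nonzero vector. Equivariantly $L_G\cong\langle2\rangle\oplus B_H$, with $C_2$ negating the first summand.*

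**(C)** *$G$ is isomorphic to a subgroup of $C_2^5$, and $L_G\cong D_{10}(2)$.*

*Conversely, all the groups in (A) and (B), and the group $C_2^5$ in (C), occur with these coinvariant lattices.*

Let $P_1,P_2\subset GL(\Omega)$ be the stabilizers of flags of subspaces of dimensions $(1,2)$ and $(1,3)$. Both have order 192.

**Theorem 2.** *A finite group acts faithfully and symplectically on some Nikulin-type orbifold if and only if it embeds in one of the following eight groups. None of the eight embeds in another.*

| Type (A) | Order | Type (B) | Order |
|---|---|---|---|
| $AGL_3(\mathbb F_2)$ | 1344 | $C_2\times P_1$ | 384 |
| $C_2^4\rtimes(S_3\times S_3)$, the stabilizer of a plane | 576 | $C_2\times P_2$ | 384 |
| $O_4^-(\mathbb F_2)\cong S_5$ | 120 | $C_2\times GL_3(\mathbb F_2)$ | 336 |
| $O_4^+(\mathbb F_2)\cong S_3\wr C_2$ | 72 | $C_2\times \mathrm{Dih}_{10}$ | 20 |

**Theorem 3.** *The pairs $(G,L_G)$ arising from standard actions are exactly the pairs $(G,B_G)$ where $G\subset GL(\Omega)$ has at least 4 orbits and order prime to 5.*

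Theorem 3 extends Piroddi's description from $|\widehat G|=4$ to every finite $\widehat G$. Her two involutions correspond to the two classes of involutions in $GL(\Omega)$. The automorphism of order 5 in [BMM] is of type (A), and their new involution is of type (C). We classify groups and coinvariant lattices; we do not count the deformation classes of actions with a given coinvariant lattice.

### Method

Passing to a definite lattice by means of a Weyl vector is an idea of Kondō [Ko] and of Gaberdiel, Hohenegger and Volpato [GHV]. Lemma 4.1 uses an auxiliary root, as in [GHV] and Zheng [Zh]. The use of short representatives modulo 2 goes back to Conway, and was recently applied to K3$^{[n]}$-type in [FWZ]. The main new work is in Sections 3 and 5, which turn the absence of wall divisors into a reduction from $O(B)$ to $GL(\Omega)$.

## 2. Reduction to lattices

By [Me1],
$$L\cong U(2)^3\oplus E_8\oplus\mathbb Z\varepsilon_1\oplus\mathbb Z\varepsilon_2,\qquad \varepsilon_i^2=2 ,$$
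of signature $(13,3)$. Put $\rho=(\varepsilon_1+\varepsilon_2)/2$. Its class in $L^*/L$ is characterized by $(\rho,x)\equiv x^2 \bmod \mathbb Z$ for all $x\in L^*$, so it is $O(L)$-invariant.

Call $\lambda\in L$ a *wall* if one of the following holds:

- $\lambda^2=2$ and $\lambda\notin2L^*$;
- $\lambda^2\in\{4,6\}$ and $\lambda\in 2L^*$;
- $\lambda^2=12$ and $\lambda/2\in\rho+L$.

By the main theorem of [MR2] and [MR1, Cor. 4.14], the Kähler cone is a chamber cut out of the positive cone by the walls of type $(1,1)$.

**Proposition 2.1.** *A finite group $G\subset O(L)$ comes from a faithful symplectic action on a marked Nikulin-type orbifold if and only if $L_G$ is positive definite and contains no wall.*

*Proof.* The map $\operatorname{Aut}(N)\to O(L)$ is injective [MR2, Prop. 8.1]. A finite symplectic group fixes the period and a Kähler class, which gives necessity.

Conversely, by surjectivity of the period map [Me2], choose $N$ with very general period in $L^G\otimes\mathbb C$. Its Picard lattice is $L_G$, so its Kähler cone is the positive cone and contains an invariant class. The group $G$ preserves the orientation, so it consists of monodromy operators [BMM, Thm. 1.1]. A Hodge monodromy operator fixing a Kähler class comes from an automorphism [MR1, Thm. 1.1]. ∎

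Take orthogonal vectors $a,b$ of norm $-2$. Put $u=(a+b)/2$ and
$$L^+=(L\oplus\mathbb Za\oplus\mathbb Zb)+\mathbb Z(\rho+u).$$
This lattice is even of signature $(13,5)$, and $O(L)$ acts on it fixing $a$ and $b$. Its dual consists of the vectors of integral norm in $L^*\oplus\mathbb Z\frac a2\oplus\mathbb Z\frac b2$. So its discriminant group is $\mathbb F_2^8$, and by Milgram's formula its discriminant form is that of $E_8(2)$. For $\lambda\in L$ we have
$$\lambda\in2L^*\iff \tfrac\lambda2\text{ or }\tfrac{\lambda+a}2\text{ lies in }(L^+)^*,\qquad \tfrac\lambda2\in\rho+L\iff\tfrac\lambda2\in u+L^+. \tag{2.1}$$

**Lemma 2.2.** *Let a finite group $F$ act on an even lattice $\Lambda$, with $\Lambda^F$ of signature $(m,n)$. Suppose $(m',n')=(m\pm4,n\mp4)$ has nonnegative entries. Then there is an even $F$-lattice $\Lambda'$ with $\Lambda'_F=\Lambda_F$ and $\Lambda'^F$ of signature $(m',n')$. For all primes $p$, there are equivariant isometries $\Lambda\otimes\mathbb Z_p\cong\Lambda'\otimes\mathbb Z_p$ which are the identity on $\Lambda_F$.*

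*Suppose also that for each $p$ we are given vectors of $\Lambda^F\otimes\mathbb Z_p$ with one fixed nondegenerate integral Gram matrix, of signature at most $(m',n')$. Then we may arrange that they all correspond to one tuple of vectors of $\Lambda'^F$.*

*Proof.* The change of signature alters neither the sign of the determinant nor the real Hasse invariant. So there is a rational space $W$ of signature $(m',n')$ with isometries $\varphi_p:\Lambda^F\otimes\mathbb Q_p\to W\otimes\mathbb Q_p$.

By Hasse–Minkowski, $W$ contains a tuple with the given Gram matrix. By Witt's theorem we may assume that each $\varphi_p$ matches the tuples. For almost all $p$ everything is unimodular, so we may also assume that $\varphi_p$ maps $\Lambda^F\otimes\mathbb Z_p$ onto the localization of one fixed lattice in $W$. The lattices $(\varphi_p\oplus\mathrm{id})(\Lambda\otimes\mathbb Z_p)$ are then the localizations of the required $\Lambda'$. ∎

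**Lemma 2.3.** *Let $G\subset GL(\Omega)$ and $T_p=(U\oplus B^G)\otimes\mathbb Z_p$.*

1. *$T_p$ contains $\langle-2,-2\rangle$ for all odd $p$.*
2. *$T_p$ contains $\langle-2,-2,2\rangle$ for all odd $p$ if and only if every element of order 3 in $G$ fixes a nonzero vector.*
3. *$T_p$ contains $\langle-2,-2,4\rangle$ for all odd $p$ if and only if $5\nmid|G|$.*

*Proof.* For odd $p$ we have $T_p=U\oplus\bigoplus\langle n_i/2\rangle$, where the $n_i$ are the orbit lengths. A unimodular $\mathbb Z_p$-lattice is determined by its rank and determinant, and contains every unimodular lattice of smaller rank. The orbit $\{0\}$ therefore gives (1).

If a second orbit has length prime to $p$, both ternary lattices embed. Otherwise $p\mid15$, and a ternary unimodular lattice embeds exactly when its determinant is $-2$ modulo squares. Determinant 8 passes at 5 and fails at 3. Determinant 16 passes at 3 and fails at 5.

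Finally, all nonzero orbits have length divisible by $p$ exactly when a Sylow $p$-subgroup of $G$ fixes no nonzero vector. Elements of order 5 fix no nonzero vector. The Sylow subgroup $C_3^2$ of $GL(\Omega)$ also contains an element fixing no nonzero vector. This gives (2) and (3). ∎

## 3. Three lemmas on the Barnes–Wall lattice

Let $e_p$ $(p\in\Omega)$ be the coordinate vectors, and write $\Sigma X$ for the sum of the elements of $X\subset\Omega$. Let $\mathcal R_2$ be the dual code of $\mathcal R_1$. It consists of the sets $X$ of even size with $\Sigma X=0$, which are the supports of the polynomials of degree at most 2. Then
$$B^*=\{x\in\mathbb Z^\Omega:\operatorname{odd}(x)\in\mathcal R_2\}+\mathbb Z(\tfrac12,\dots,\tfrac12).$$
We use the following standard facts; see [CS, Ch. 4, §10] and [Gr].

**(B1)** $B$ is even of minimum 4, $2B^*\subset B$, and $B^*(2)\cong B$. Norms in $B^*$ are integers. The group $B^*/B$ has 135 nonzero classes of even norm and 120 classes of odd norm.

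**(B2)** $O(B)$ is transitive on the minimal vectors of $B^*$ and on the 135 nonzero even classes. The minimal vectors in $2e_0+B$ are the $\pm2e_p$. The stabilizer of this class is the *monomial group*, generated by $AGL(\Omega)$ and the sign changes on words of $\mathcal R_2$.

**(B3)** Let $R$ be the group generated by the translations of $\Omega$ and the sign changes on words of $\mathcal R_1$. It is normal in the monomial group and acts trivially on $B^*/B$.

**(B4)** Each class of $B/2B$ of norm $2\bmod4$ contains exactly one pair $\pm v$ of norm 6. Equivalently, each class of $B^*/2B^*$ of odd norm contains exactly one pair of norm 3.

To see (B4), note that there are $2^8\cdot120$ such classes and 61440 vectors of norm 6. If $v'\ne\pm v$ were congruent to $v$, then $(v\pm v')/2$ would be nonzero vectors of $B$ with norms adding to 6, which is impossible.

We often use that if a group preserves $\{\pm v\}$, then $v$ is either invariant or orthogonal to all invariant vectors.

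### 3.1. The non-integral case

**Lemma 3.1.** *Let $G\subset O(B)$, and suppose that $K=(B^*)^G$ is not an integral lattice. Then either $G$ is conjugate to a subgroup of $GL(\Omega)$, or $\operatorname{rk}K\le4$ and $(K,K)\subset\frac32\mathbb Z$.*

*Proof.* Use the dot product $x\cdot y=2(x,y)$, for which $B^*$ is even of minimum 4.

Suppose first that there are $k,k'\in K$ with $4\mid k\cdot k$ and $k\cdot k'$ odd. By (B2) we may assume $k\in2e_0+B$. Then $G$ is monomial and the coordinates of $k'$ lie in $\frac12+\mathbb Z$. The unique vector $x\in\{\pm\frac12\}^\Omega$ with $x\equiv k'\bmod2\mathbb Z^\Omega$ is an invariant minimal vector, and $x\cdot k$ is odd.

Conjugate again so that $x=2e_0$, and repeat the argument with $(x,k)$ in place of $(k,k')$. Now $G$ fixes $e_0$ and a vector of $B^*$ with coordinates $\pm\frac12$. After a sign change this vector is $(\frac12,\dots,\frac12)$. Hence $G\subset GL(\Omega)$.

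Now suppose there are no such $k,k'$. Then the quadratic form $k\cdot k/2$ on $K/2K$ equals 1 outside the radical of the bilinear form. So it vanishes on the radical, and the quotient $\Pi$ by the radical is an anisotropic plane.

By (B4), each class outside the radical contains one pair $\pm v$ with $v\cdot v=6$. These vectors are invariant, since each has odd product with some vector of $K$. Let $\Phi\subset K$ be the set of all of them. For $v'\neq\pm v$ in $\Phi$ we have $|v\cdot v'|\le4$, because the minimum is 4.

If $v\cdot v'=1$, take $v''\in\Phi$ congruent to $v-v'$ modulo $2K$. The two vectors $(v''\pm(v-v'))/2\in K$ are nonzero and their squares add to 8. So each has square 4, and their product is $-1$, contrary to assumption. Hence all odd products in $\Phi$ are $\pm3$.

If $v'\ne\pm v$ and $v\cdot v'$ is even, then $v$ and $v'$ have the same image in $\Pi$. Choose $v_1\in\Phi$ with $v\cdot v_1=3$. Then $v-v_1\in\Phi$, and $v'\cdot v=v'\cdot v_1+v'\cdot(v-v_1)$ is a sum of two terms $\pm3$. So it is 0.

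Thus $\Phi$ is an irreducible simply laced root system, scaled by 3, of rank $r=\operatorname{rk}K$. It contains $2^{r-2}$ mutually orthogonal pairs, so $r\le4$. The lattices $A_2(3)$, $A_3(3)$, $A_4(3)$, $D_4(3)$ have squared covering radius at most $18/5<4$. Hence $K=\mathbb Z\Phi$. ∎

### 3.2. Coordinates adapted to a vector of norm 6

Fix a linear hyperplane $V\subset\Omega$ and a point $o\notin V$. Put $f_0=-e_o$ and $f_p=e_{o+p}$ for $0\ne p\in V$. For $A\subset V$ put $f_A=\sum_{p\in A}f_p$. Let
$$v_0=2e_0+f_V .$$
The vectors of norm 6 have shape $(\pm2,\pm1^8,0^7)$, and the monomial group is transitive on them. A 2-group fixes one of the 135 nonzero even classes. So *a 2-group fixing a vector $v$ of norm 6 can be conjugated into the monomial group in such a way that $v=v_0$.*

A monomial isometry $g$ fixing $v_0$ fixes $e_0$ and induces a linear permutation of $\Omega$ preserving $V$. Since its signs form a word of $\mathcal R_2$, it has the form
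$$ge_p=\pm e_{Mp},\qquad gf_p=f_{Mp+\Sigma S}\qquad(p\in V).$$
Here $M\in GL(V)$, the set $S\subset V\setminus\{0\}$ has even size, and the sign is negative exactly when $Mp\in S$. All such pairs $(S,M)$ occur. We call $p\mapsto Mp+\Sigma S$ the *affine action* on $V$.

For a monomial group, call $p\in\Omega$ *dead* if $e_p$ is orthogonal to all invariant vectors, and *live* otherwise. Each live orbit supports an invariant vector with entries $\pm1$. These vectors form a basis of the invariant space.

For a 4-element set $A\subset V$ with $\Sigma A\ne0$, put
$$c_A=2e_{\Sigma A}+f_V-2f_A .$$
By the description of $B^*$, the $\pm c_A$ are exactly the vectors of norm 6 in $v_0+2B^*$ that are orthogonal to $e_0$ and $v_0$.

**The group $E$.** Fix $0\neq d\in V$, and call the sets $\{p,p+d\}$ *pairs*. Let $E\subset O(B)$ be the pointwise stabilizer of the six orthogonal vectors
$$x_1,x_2=2e_0\pm2e_d,\qquad x_3,\dots,x_6=2(f_p+f_{p+d}).$$
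Its elements fix $e_0$ and $v_0=\frac12\sum x_i$, so they have the form $(S,M)$. The conditions on $S$ are $d\notin S$ and $\Sigma S\in\{0,d\}$. Since $|S|$ is even, they say that $S$ is a union of some of the three pairs other than $\{0,d\}$. The condition on $M$ is $Mp=p+\varphi(p)d$, with $\varphi$ linear and $\varphi(d)=0$.

So $E\cong C_2^5$. On the plane $\langle e_p,e_{p+d}\rangle$ of each of the three pairs, it acts by $\pm1$ and $\pm$ the swap. It contains the involution $t$ that is $-1$ on all three planes and on the four vectors $f_p-f_{p+d}$. We record three properties.

**(E1)** $B^E=B^t=\sum\mathbb Zx_i+\mathbb Zv_0$. Its minimal vectors are the $\pm x_i$.

**(E2)** $B_E$ contains no vector of norm 6 in $v_0+2B^*$. Such a vector would be $\pm c_A$ with $A$ meeting each pair once. Then $\Sigma A=d$, so $c_A$ is not orthogonal to $e_d$.

**(E3)** $(B^*(2))_E\cong D_{10}(2)$. Indeed, its vectors have coordinates $(\xi_i+\eta_i,\xi_i-\eta_i)$ on the three planes and $(\zeta_j,-\zeta_j)$ on the four pairs of $f$'s. The ten parameters are arbitrary integers with even sum.

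### 3.3. The integral case

**Lemma 3.2.** *Let $G\subset O(B)$ fix a vector $v$ of norm 6. Suppose that $\operatorname{rk}B^G\ge3$, that $(v,B^G)\subset2\mathbb Z$, and that $B_G$ contains no vector of norm 6 in $v+2B^*$. Then, after conjugation, $G\subset E$ and $B^G=B^E$.*

*Proof.* We may replace $G$ by the pointwise stabilizer of $B^G$. Let $P$ be a Sylow 2-subgroup. Summing over cosets shows that $(v,B^P)\subset2\mathbb Z$. Assume that $P$ is monomial and $v=v_0$.

*Step 1: $P\subset E$ and $B^P=B^E$.* We start with two observations.

(i) The affine action has no fixed point, and not every point of $V$ is live. A fixed point $p$ would give the invariant vector $2e_0+2f_p$, whose product with $v$ is 3. If all points were live, there would be an invariant vector with entries $\pm1$ on $V\setminus\{0\}$. We may take its set $T$ of minus signs to have even size. Then $T=MT\,\triangle\, S$ for all $(S,M)\in P$, so $\Sigma T$ is a fixed point.

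(ii) No plane $W\subset V$ that is stable under both the linear and the affine action consists of live points. Otherwise, for suitable signs, $\pm e_0+\sum_{0\ne p\in W}\pm e_p+f_W$ lies in $B^P$. Its product with $v$ is $2\pm1$.

By (i), all affine orbits have even size. Call $A\subset V$ *halving* if it contains exactly half of each affine orbit. If $A$ is halving and $\Sigma A\ne0$, then $\Sigma A$ is live, since otherwise $c_A\in B_P\subset B_G$.

Let $W$ be the span of the differences of points lying in a common affine orbit. It is stable under both actions. We claim that every nonzero element of $W$ is the sum of a halving set, and hence is live.

- If there is one orbit, this is clear.
- Suppose an orbit of size 4 is not an affine plane. Its halves have 6 different sums, and the remaining orbits together contribute at least 4 different sums. As $6+4>|V|$, every element of $V$ occurs.
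- Suppose an orbit of size 4 is an affine plane. Its direction is $W$, and its halves have 3 different sums in $W$. The remaining orbits contribute at least 2 different sums in $W$. As $3+2>|W|$, every element of $W$ occurs.
- If all orbits have size 2, the sums form a coset of $W$. If $\dim W=2$, a halving set meets each coset of $W$ twice. If $\dim W=1$, it meets each coset once. In every case its sum lies in $W$.

By (i) and (ii), $W=\{0,d\}$ for some $d$, and $d$ is live. Hence $P\subset E$. If some $p\in V\setminus W$ were live, then $p+d$ would be live too, by the form of the action of $E$. The plane $\langle p,d\rangle$ would then contradict (ii). So $B^P=B^E$.

*Step 2: $t$ is central in $G$.* Since $B^G\subset B^E$, we have $E\subset G$, so $P=E$. The only element of $E$ with invariant rank 6 is $t$. By Sylow's theorem, distinct $G$-conjugates of $t$ therefore never commute.

Suppose $t'\neq t$ is a conjugate. Then $g=tt'$ has odd order; otherwise the dihedral group $\langle t,t'\rangle$ would contain a second reflection commuting with $t$. Put $r=\operatorname{rk}B^G$. The $(-1)$-eigenspaces of $t$ and $t'$ have dimension 10 and lie in a space of dimension $16-r$. Hence $\operatorname{rk}B^g\ge r+(4+r)\ge10$.

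On the other hand, $(v,B)=\mathbb Z$ and $g$ has odd order, so $v$ has odd product with some vector of $B^g$. Apply Lemma 3.1 through $B\cong B^*(2)$. A nontrivial element of odd order in $GL(\Omega)$ has at most 8 orbits, so $\operatorname{rk}B^g\le8$. This is a contradiction.

*Step 3.* By (E1), $G$ now permutes $x_1,\dots,x_6$, through a group of odd order. A nontrivial orbit has at least three elements. So it contains distinct $x_i,x_j$ with $\{i,j\}=\{1,2\}$ or with $i,j\ge3$.

In the first case, choose $A$ meeting each pair once, with $\Sigma A=d$. In the second case, choose $A$ containing the $i$-th pair, missing the $j$-th, and meeting the other two once. In both cases $c_A$ projects to $\pm(x_i-x_j)/2$ in $B^E\otimes\mathbb Q$. So $c_A\in B_G$, which is excluded. Hence $G$ fixes every $x_i$, and $G=E$. ∎

### 3.4. An excluded configuration

**Lemma 3.3.** *Let $v,c\in B$ have norm 6, with $s=(v-c)/2\in B^*$. Let $g\in O(B)$ have 2-power order, with $gv=v$ and $gc=-c$. Then at least one of the following holds.*

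(a) *Some vector of norm 3 in $s+B$ is orthogonal to $B^g$.*

(b) *There is $c'\in B_g\cap(v+2B^*)$ of norm 6 with $\big(\frac{c-c'}2,s\big)\notin\mathbb Z$.*

*Proof.* The statement is unaffected by replacing $c$ with $-c$. So assume $v=v_0$, $g=(S,M)$ and $c=c_A$. Write $A=\{p_0,p_1,p_2,p_3\}$ and $h=\Sigma A$.

Then $ge_h=-e_h$, so $h$ is dead. The affine action sends $A$ to its complement $A+h$. So it has the form $p_i\mapsto\pi(p_i)+h$, for a permutation $\pi$ of $A$ of 2-power order. In particular $g$ has no fixed point in $o+V$.

The set $A\,\triangle\,\{0,h\}$ has even size and sum zero. Hence translation by $h$, followed by a suitable sign change from $\mathcal R_1$, gives an element $j\in R$ with $jv=c$. The stabilizer of $v$ in $R$ is trivial and $gjg^{-1}v=-jv$. Therefore
$$gj=-jg .$$
It follows that if $Mp=p$, then exactly one of $p$ and $p+h$ is dead.

The vector $s=e_0-e_h+f_A$ has support $\Delta=\{0,h\}\cup(o+A)$. Call the translates of $\Delta$ *blocks*. By (B3), each block supports a vector of $s+B$ with entries $\pm1$. Changing some of its signs keeps it in $s+B$ exactly when their number is even. Since $g\Delta=\Delta+h$, the block $\Delta+x$ is $g$-stable whenever $gx=x+h$.

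*A stable block with no live fixed point gives (a).* Its live orbits have even length. On each of them, take an invariant vector with entries $\pm1$ and change half of the signs. Put arbitrary signs on the dead points. The result $z$ has norm 3 and is orthogonal to $B^g$.

If the block has a dead point, we adjust the sign there so that $z\in s+B$. If not, $z$ differs from an invariant vector $z_0$ in exactly three signs. Then either $z\in s+B$, or $z_0\in s+B$. In the latter case $jz_0\in s+B$ is negated by $g$. This proves the assertion.

There are three cases for $\pi$.

*$\pi$ has no fixed point.* Number the points so that $\pi\{p_0,p_2\}=\{p_1,p_3\}$. Then $x=p_0+p_2$ satisfies $gx=x+h$, and $\Delta+x$ contains no fixed point. So (a) holds.

*$\pi$ is the identity.* Then $M=1$, and the dead points form the set $S$, which has four elements and sum $h$. The eight such sets are the translates of $A$, so $S=A+p$ for some $p$. The block $\Delta+o+p$ consists of $S$ and a 2-cycle. So (a) holds.

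*$\pi=(p_2\,p_3)$.* Put $q=p_2+p_3$. The block $\Delta+o+p_0+h$ is stable, and its fixed points are $h$ and $q$. If $q$ is dead, (a) holds. Otherwise $q+h=p_0+p_1$ is dead. The set $A'=\{p_0+h,\ p_1,\ p_2,\ p_2+h\}$ has this sum, and contains one of the two points of each affine orbit. So $c_{A'}\in B_g$, and
$$\Big(\frac{c-c_{A'}}2,s\Big)=(e_h-e_{q+h}+f_{A'}-f_A,\ e_0-e_h+f_A)=-\frac32 .$$
So (b) holds. ∎

## 4. From $L$ to the Barnes–Wall lattice

In this section $G\subset O(L)$ is finite, and $L_G$ is positive definite with no walls **and no roots**. Put $r=\operatorname{rk}L^G\ge3$.

Glue $L^+$ and $E_8(2)$ to an even unimodular lattice $\Gamma$ of signature $(21,5)$. The group $O(E_8(2))$ maps onto the orthogonal group of its discriminant form, with kernel $\pm1$. So $G$ lifts to a group $\widetilde G\subset O(\Gamma)$ with $\widetilde G/\langle\tau\rangle=G$. Here $\tau$ is 1 on $L^+$ and $-1$ on $E_8(2)$.

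The lattice $\Gamma_{\widetilde G}$ is positive definite and has no roots. Indeed, neither $L_G$ nor $E_8(2)$ has roots. So a root would have components $x\in(L^+)^*$ and $x'\in E_8(2)^*$, each of norm 1. Then $2x\in L_G$ would be a wall of norm 4.

Lemma 2.2 turns $\Gamma$ into a $\widetilde G$-lattice $\Gamma'\cong\mathrm{II}_{25,1}$. We recall Conway's theorem [CS, Ch. 27]. Each chamber of the reflection group of $\Gamma'$ has a unique *Weyl vector* $w$, whose product with all simple roots is $-1$. It is isotropic, and $w^\perp/\mathbb Zw$ is the Leech lattice.

Since $\Gamma'_{\widetilde G}$ has no roots, some invariant vector of negative norm lies on no mirror. So $\widetilde G$ preserves a chamber $\mathcal D$ and fixes its Weyl vector $w$.

**Lemma 4.1.** *If $F\subset\widetilde G$ and $\Gamma^F$ contains a copy of $U$, then $(w,\Gamma'^F)=\mathbb Z$.*

*Proof.* The lattice $\Gamma'^F$ is indefinite of rank at least 5 and contains $U$ over every $\mathbb Z_p$. For indefinite lattices of rank at least 4, local representations of a nonzero integer can be approximated by global ones [Ca, Ch. 9, Thm. 1.5]. So there is a root $\alpha\in\Gamma'^F$ with $(\alpha,\Gamma'^F)=\mathbb Z$.

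If $k\alpha+\gamma$ is a root with $\gamma\perp\Gamma'^F$, then $k\in\mathbb Z$. As $\Gamma'_F$ is positive definite without roots, this root is $\pm\alpha$. Thus a general $F$-invariant point of the mirror $\alpha^\perp$ lies on no other mirror, and $\alpha^\perp$ bounds an $F$-invariant chamber.

The unique element of the reflection group taking this chamber to $\mathcal D$ commutes with $F$. It takes $\alpha$ to an invariant vector whose product with $w$ is $\pm1$. ∎

Put $J=\Gamma'^{\tau}$. We identify $J\otimes\mathbb Z_p=L^+\otimes\mathbb Z_p$ equivariantly, and $J_G=L_G$. In particular $a$ and $u$ are invariant vectors of $J\otimes\mathbb Z_2$ and $J^*\otimes\mathbb Z_2$ respectively. We apply Lemma 4.1 twice.

First, $\langle a,\rho+u\rangle\cong U$ is fixed by $\tau$. So $w$ lies in a copy of $U$ in $J$, which need not be $G$-invariant. Hence $(J\cap w^\perp)/\mathbb Zw$ is the fixed lattice of an involution of trace 8 of the Leech lattice. This is the Barnes–Wall lattice [CS, Chs. 4 and 10]. We obtain an action of $G$ on $B$, with
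$$B=(J\cap w^\perp)/\mathbb Zw,\qquad B^*=(J^*\cap w^\perp)/\mathbb Zw,\qquad J^*/J=B^*/B .$$
Write $\bar x$ for the class of $x$ in $J^*/J=B^*/B$. Products of classes lie in $\frac12\mathbb Z/\mathbb Z$.

Second, $u^2=-1$, so there is exactly one pair $\pm\eta\in E_8(2)^*$ of norm 1 with $u+\eta\in\Gamma$. The stabilizer $F$ of $\eta$ in $\widetilde G$ maps onto $G$ and fixes $\langle a,u+\eta\rangle\cong U$. Projecting the vector given by Lemma 4.1 to $J^*$, we get
$$y_0\in(J^*)^G\quad\text{with}\quad(y_0,w)=1 .$$

Call any $y\in(J^*)^G\otimes\mathbb Z_2$ with $(y,w)=1$ a *section*. Let $x\in B^*$ be orthogonal to $B^G$, and let $\tilde x\in J^*\cap w^\perp$ be any lift. The unique lift of $x$ to $J_G\otimes\mathbb Q$ is $\hat x=\tilde x-(\tilde x,y)w$, for every section $y$. Taking $y=y_0$ shows that the coefficient lies in $\frac12\mathbb Z$. Therefore
$$\hat x\in J^*\iff(\bar x,\bar y)=0,\qquad\text{and}\qquad x\in B\ \Longrightarrow\ \hat x\in J. \tag{4.1}$$
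In particular $L_G\cong B_G$ equivariantly. So $G$ acts faithfully on $B$, and $\operatorname{rk}B^G=r$. For odd $p$ the plane $\langle w,y_0\rangle$ splits off, which gives
$$(L^+)^G\otimes\mathbb Z_p\cong(U\oplus B^G)\otimes\mathbb Z_p. \tag{4.2}$$

The walls of norm 12 and 6 give two constraints, valid for every section $y$.

**(W1)** *If $(\bar u,\bar y)=0$, then no vector of norm 3 in the class $\bar u$ is orthogonal to $B^G$.*

Indeed, for such a vector $x$, the vector $2\hat x\in L_G$ would be a wall of norm 12, by (4.1) and (2.1).

If $(a,w)$ is even, then $a$ defines an invariant class $[a]\in B/2B$ of norm $2\bmod4$.

**(W2)** *Suppose $(a,w)$ is even. If $c,c'\in B_G$ have norm 6 and are congruent to $[a]$ modulo $2B^*$, then the class of $(c-c')/2$ is orthogonal to $\bar y$.*

Indeed, each of $\hat c,\hat c'$ is congruent to $a$ or to $a+w$ modulo $2J^*\otimes\mathbb Z_2$. By (2.1), the first possibility gives a wall of norm 6. So $(\hat c-\hat c')/2\in J^*$, and (4.1) applies.

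## 5. Proof of Theorem 1: necessity

Keep the assumptions of Section 4, and put $K=(B^*)^G$.

**Proposition 5.1.** *Suppose that $K$ is integral. Then there are a section $y$ with $(\bar u,\bar y)=0$ and a vector $s\in K$ of norm 3 in the class $\bar u$.*

*Proof.* *Case 1: $(a,w)$ is odd.* Take $y=a/(a,w)$, so that $\bar y=0$. The vector $u-(u,w)y$ defines an element $\beta\in K\otimes\mathbb Z_2$ of class $\bar u$. By (B4), $G$ preserves a pair $\pm s$ of norm 3 congruent to $\beta$ modulo $2B^*$. By (W1), $s$ is invariant.

*Case 2: $(a,w)$ and $(u,w)$ are even.* Take $y=y_0$. Again $u-(u,w)y$ defines $\beta\in K\otimes\mathbb Z_2$ of class $\bar u$. If $(\bar u,\bar y)=0$, we conclude as in Case 1.

Suppose instead that $(\bar u,\bar y)=\frac12$. The four classes $[a]+2x\in B/2B$, with $\bar x\in\langle\bar u,\bar y\rangle$, are invariant. By (B4) they give four $G$-stable pairs of norm 6. Two of these have odd product with $\beta$, so they are invariant. Let $v$ be one of their vectors.

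The other two pairs $\pm c,\pm c'$ have even product with $\beta$, and $(c-c')/2$ has class $\bar u$. By (W2) they do not both lie in $B_G$. So one of them, say $c$, is invariant. Then $(v-c)/2\in K$ has non-integral product with $\beta$, a contradiction.

*Case 3: $(a,w)$ is even and $(u,w)$ is odd.* Take $y=u/(u,w)$. Then $\bar y=\bar u$ and $(\bar u,\bar y)=0$. Let $\pm v$ and $\pm c$ be the $G$-stable pairs of norm 6 in the classes $[a]$ and $[a]+2\bar u$. The vectors $(v\pm c)/2$ have class $\bar u$. Their norms are odd and add to 6, so both are 3.

By (W1), $v$ and $c$ do not both lie in $B_G$. Suppose exactly one does; by symmetry, say $c$. Then some element of $G$ of 2-power order fixes $v$ and negates $c$. The two alternatives of Lemma 3.3 contradict (W1) and (W2). So $v$ and $c$ are both invariant, and we take $s=(v-c)/2$. ∎

**Corollary 5.2.**

1. *If $K$ is not integral, then $G$ is conjugate in $O(B)$ to a subgroup of $GL(\Omega)$, and (A) holds.*
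2. *If $K$ is integral, then (C) holds. In this case the map that is 1 on $B^G$ and $-1$ on $B_G$ preserves $B$. Moreover, $u$ has integral product with every invariant vector of $(L^+)^*$.*

*Proof.* (1) Suppose that $(K,K)\subset\frac32\mathbb Z$. By (4.2), the reduction of $(L^+)^G$ modulo 3, divided by its radical, is then a hyperbolic plane. But it contains the anisotropic plane $\langle a,b\rangle$. So the first alternative of Lemma 3.1 holds. The number of orbits is $r\ge3$.

(2) By Proposition 5.1 and (W1), Lemma 3.2 applies to the lattice $B^*(2)\cong B$ and the vector $s$. So $G$ lies in a copy of $E$ with the same invariant space, and $B_G\cong D_{10}(2)$ by (E3). The stated map is $t$.

Finally, let $\xi\in(J^*)^G\otimes\mathbb Z_2$. Then $\xi-(\xi,w)y$ defines an element of $K\otimes\mathbb Z_2$, whose product with $s$ is integral. Since $\bar s=\bar u$ and $(\bar u,\bar y)=0$, we get $(\bar u,\bar\xi)=0$. ∎

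It remains to treat a symplectic group $G$ for which $L_G$ contains a root $\varepsilon$. As $\varepsilon$ is not a wall, $\varepsilon\in2L^*$, so $L=\mathbb Z\varepsilon\oplus\varepsilon^\perp$. A second root $\varepsilon'\ne\pm\varepsilon$ in $L_G$ would be orthogonal to $\varepsilon$, and $\varepsilon+\varepsilon'$ would be a wall. So $\pm\varepsilon$ are the only roots of $L_G$.

Let $H$ be the image of $G$ in $O(\varepsilon^\perp)$, extended by the identity on $\varepsilon$. Then $G\subset C_2\times H$ projects onto both factors, and $L_G=\mathbb Z\varepsilon\oplus L_H$. The lattice $L_H$ has no roots and no walls, and $\operatorname{rk}L^H\ge4$.

The $H$-invariant vector $(\varepsilon+a)/2\in(L^+)^*$ has product $-\frac12$ with $u$. So Corollary 5.2(1) applies to $H$. Since $(L^+)^H$ contains $\langle a,b,\varepsilon\rangle$, formula (4.2) and Lemma 2.3(2) give the condition on elements of order 3. Thus (B) holds. ∎

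## 6. Proof of Theorem 1: existence

Let $G\subset O(B)$ have $r=\operatorname{rk}B^G\ge3$. Now put $J=U\oplus B$, with $G$ acting trivially on $U$. Suppose that for every $p$ we are given orthogonal vectors $a,b\in J^G\otimes\mathbb Z_p$ of norm $-2$. Suppose that for $p=2$ they satisfy:

(i) $u=(a+b)/2$ lies in $J^*\otimes\mathbb Z_2$;

(ii) $a$ has odd product with some vector of $J^G\otimes\mathbb Z_2$;

(iii) no vector of norm 3 in the class $\bar u\in B^*/B$ is orthogonal to $B^G$.

We show that $G$ then acts symplectically on a Nikulin-type orbifold, with $L_G=B_G$.

Lemma 2.2 gives a lattice $J'$ of signature $(13,5)$ with global invariant vectors $a,b$. Its discriminant group is $\mathbb F_2^8$, norms in $J'^*$ are integers, and $u\in J'^*$. The sublattice $Z=\langle a,b\rangle$ has no proper even overlattice, so it is primitive. Let $L'=Z^\perp$.

The projection of $J'$ to $Z^*$ lies in $Z+\mathbb Zu$, because $u\in J'^*$. It does not lie in $Z$, because $a/2\notin J'^*$. Hence $J'=(L'\oplus Z)+\mathbb Z(\rho'+u)$ for some $\rho'\in L'^*$, and $|\det L'|=2^8$.

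The lattice $J'^*$ projects onto both $L'^*$ and $Z^*=\frac12Z$. It follows that $L'$ is 2-elementary and that $L'^*$ has vectors of non-integral norm. An indefinite even 2-elementary lattice is determined by its signature, its determinant and this last property [Ni, Thm. 3.6.2]. So $L'\cong L$.

For $x+z\in J'^*$ with $x\in L'^*$ and $z\in Z^*$, we have $(x,\rho')\equiv(z,u)\equiv z^2\equiv x^2\bmod\mathbb Z$. Thus $\rho'\equiv\rho$ and $J'=L^+$.

Now $L_G=B_G$ has no roots. By (ii), $(\lambda+a)/2\notin J'^*$ for all $\lambda\in L_G$. So (2.1) gives
$$L_G\cap2L^*\subset2B^*. \tag{6.1}$$
Nonzero norms in $2B^*$ are multiples of 4 and at least 8. So $L_G$ has no walls of norm 4 or 6. Walls of norm 12 are excluded by (iii). Proposition 2.1 now gives the action.

It remains to choose $a$ and $b$.

**Type (A).** For odd $p$, use Lemma 2.3(1).

The lattice $B^{GL(\Omega)}$ is spanned by $4e_0$ and $(1,\dots,1)$, with Gram matrix $\left(\begin{smallmatrix}8&2\\2&8\end{smallmatrix}\right)$. It lies in $2B^*$, and over $\mathbb Z_2$ it is isometric to $U(2)$. So $J_0=J^{GL(\Omega)}\otimes\mathbb Z_2$ is isometric to $(U\oplus U(2))\otimes\mathbb Z_2$, and $J_0^*\subset J^*\otimes\mathbb Z_2$.

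By [Ni, Thm. 3.6.2],
$$U\oplus U(2)\cong\langle\varepsilon_1,\varepsilon_2,a,b\rangle+\mathbb Z\,\tfrac{\varepsilon_1+\varepsilon_2+a+b}2 ,$$
where the four vectors are orthogonal of norms $2,2,-2,-2$. Use this isometry to choose $a,b,\varepsilon_1,\varepsilon_2\in J_0$. Conditions (i) and (ii) are immediate.

The invariant vector $(\varepsilon_1+a)/2\in J_0^*$ has product $-\frac12$ with $u$. So no vector at all of the class $\bar u$ is orthogonal to $B^G$. This gives (iii), and shows moreover that
$$\lambda/2\notin\rho+L\quad\text{for all }\lambda\in L_G. \tag{6.2}$$

**Type (B).** Apply the construction of type (A) to $H$, prescribing a third invariant vector $\varepsilon\perp a,b$ of norm 2. At $p=2$ take $\varepsilon_1$, and at odd $p$ use Lemma 2.3(2). The signature condition of Lemma 2.2 holds because $r\ge4$.

We obtain a root $\varepsilon\in L^H\cap2L^*$. Its reflection and $H$ generate $C_2\times H$, with coinvariant lattice $\mathbb Z\varepsilon\oplus B_H$. The only roots of this lattice are $\pm\varepsilon$, and they are not walls.

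If $k\varepsilon+x\in2L^*$ with $x\in B_H$, then $x^2\in\{0,8,12,16,\dots\}$ by (6.1). So $2k^2+x^2$ is never 4 or 6. It equals 12 only if $k=0$, and then (6.2) applies. Hence there are no walls. A subgroup projecting onto both factors has the same coinvariant lattice.

**Type (C).** Let $E$ act on $B$ through $B^*(2)\cong B$, and let $s\in B^*$ correspond to $v_0$. For odd $p$, the lattice $J^E\otimes\mathbb Z_p$ has a unimodular summand of rank 3 by (E1). So it contains $\langle-2,-2\rangle$.

For $p=2$, let $w,w'$ be the standard basis of $U$. By Hensel's lemma there is $n\in\mathbb Z_2$ with $n^2+n+2=0$. Put
$$a=w-w',\qquad u=s+(n+1)w+nw',\qquad b=2u-a .$$
Then $u^2=(a,u)=-1$, so $a$ and $b$ are orthogonal of norm $-2$. Conditions (i) and (ii) are clear, and (iii) is (E2). The coinvariant lattice is $D_{10}(2)$ by (E3). ∎

## 7. Proof of Theorem 2

**Type (A).** A reducible subgroup of $GL(\Omega)$ stabilizes a line, a plane or a hyperplane. Each of these stabilizers has three orbits. They give the first two groups of type (A) in the table.

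Let $G$ be irreducible with at least three orbits. Then $\Omega\setminus\{0\}$ has a nonempty invariant subset $X$ of even size. Its sum is invariant, hence zero, so $X\in\mathcal R_2$. Thus $X$ is the support of an invariant quadratic form, which is nondegenerate by irreducibility. So $G\subset O_4^\pm(\mathbb F_2)$, and both of these groups have three orbits.

**Type (B).** Let $H$ be as in (B). Then $9\nmid|H|$, as in the proof of Lemma 2.3.

- If $7\mid|H|$, the orbits of $H$ are those of $C_7$, of lengths $1,1,7,7$. So $H$ preserves a vector and a complementary hyperplane, and $H\subset GL_3(\mathbb F_2)$.
- If $5\mid|H|$, the orbits have lengths $1,5,5,5$. One 5-element orbit spans $\Omega$ and embeds $H$ in $S_5$. The other ten nonzero vectors are its pairwise sums, so $H$ is not 2-transitive. Hence $H\subset\mathrm{Dih}_{10}$.
- Otherwise $H$ has a normal 2-subgroup with quotient contained in $S_3$. So the composition factors of $\Omega$ have dimension 1 or 2. By the condition on elements of order 3, at most one has dimension 2. Hence $H$ stabilizes a flag of dimensions $(1,2)$, $(1,3)$ or $(2,3)$. The last stabilizer is isomorphic to $P_1$ by duality.

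The groups $GL_3(\mathbb F_2)$, $\mathrm{Dih}_{10}$, $P_1$ and $P_2$ all satisfy the conditions in (B).

**Type (C).** The group $P_1$ contains $C_2^4$, so $C_2^5\subset C_2\times P_1$.

Finally we check that none of the eight groups embeds in another. Comparing orders leaves four cases.

- $C_2\times GL_3(\mathbb F_2)$ has an element of order 14, and $AGL_3(\mathbb F_2)\subset A_8$ has none.
- $C_2\times\mathrm{Dih}_{10}$ has an element of order 10, and $S_5$ has none.
- $S_3\wr C_2$ has a normal Sylow 3-subgroup, while the Sylow 3-normalizer in the group of order 576 has order 36.
- The centres of $P_1$ and $P_2$ have orders 1 and 2. ∎

## 8. Proof of Theorem 3

Let $\Lambda=H^2(X,\mathbb Z)(-1)=U^3\oplus E_8^2\oplus\mathbb Z\delta$, with $\delta^2=2$ and $\iota$ exchanging the two copies of $E_8$ [Mo1]. We use Menet's description of $L$ for the Nikulin orbifold $Y$ [Me1]:

- The exceptional divisor has class $\sigma=\varepsilon_1-\varepsilon_2$.
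- The push-forward $\pi_*:\Lambda\to\sigma^\perp\subset L$ is onto. It is the orthogonal projection to $\Lambda^\iota\otimes\mathbb Q$, followed by doubling the form.
- $\pi_*\delta=2\rho$ and $\pi_*\Lambda^\iota=\sigma^\perp\cap2L^*$.

So an isometry of $L$ fixing $\sigma$ acts on $\Lambda^\iota$. It preserves the classes of integral norm in the discriminant group of $\Lambda^\iota$. These are the classes along which $\Lambda^\iota$ is glued to $\Lambda_\iota=E_8(2)$. As in Section 4, the isometry therefore has exactly two lifts to $\Lambda$, which differ by $\iota$.

**Necessity.** The pair $(G,L_G)$ is a deformation invariant, so let $G=\widehat G/\langle\iota\rangle$ act on $Y$. It fixes $\sigma$, so $\operatorname{rk}L^G\ge4$. Since $\sigma/2\in\rho+L$, every root $\varepsilon\in2L^*$ has $(\sigma,\varepsilon)\equiv2\bmod4$. So $L_G$ has no roots, and Sections 4 and 5 apply.

The plane $\langle a,u+\sigma/2\rangle\cong U$ is fixed by $\widetilde G$. By Lemma 4.1, $J\cong U\oplus B$ equivariantly.

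Suppose that $K$ is integral. By Corollary 5.2(2), the map that is $-1$ on $L_G$ and 1 on its orthogonal complement preserves $J$. Hence it preserves $L^+$ and $L$. Its lifts to $\Lambda$ fix $\Lambda^{\widehat G}$, and so fix the period and a Kähler class of $X$. By the Torelli theorem [Ma], they generate with $\iota$ a symplectic group of order 4 on $X$. The induced involution of $Y$ has coinvariant rank 10, whereas by [Pi] this rank is 4 or 6.

So $K$ is not integral, and $G\subset GL(\Omega)$ has at least 4 orbits, with $L_G\cong B_G$. Since $(L^+)^G$ contains $\langle a,b,\sigma\rangle$, formula (4.2) and Lemma 2.3(3) give $5\nmid|G|$.

**Sufficiency.** In the construction of type (A), prescribe a third invariant vector $\sigma'\perp a,b$ of norm 4. At $p=2$ take $\varepsilon_1-\varepsilon_2\in J_0$, and at odd $p$ use Lemma 2.3(3). We obtain $\sigma'\in L^G$ with $\sigma'/2\in\rho+L$.

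By Nikulin's classification of 2-elementary lattices, $L$ contains $U^2$. So by Eichler's criterion, the orbit of a primitive vector is determined by its norm and its discriminant class. We may therefore assume $\sigma'=\sigma$.

Let $\widehat G\subset O(\Lambda)$ consist of all lifts of elements of $G$. Then $\Lambda_{\widehat G}$ is positive definite, and $\pi_*$ maps it into $L_G$. For K3$^{[2]}$-type, the wall divisors are the roots and the vectors of norm 10 and divisibility 2 [Mo2]. Neither occurs in $\Lambda_{\widehat G}$:

- If $x$ is a root, then $\pi_*x$ is a root or a vector of norm 4 in $2L^*$. Neither exists in $L_G$.
- If $x$ is primitive of divisibility 2, then $x\equiv\delta\bmod2\Lambda$. So $\pi_*x/2\in\rho+L$, contrary to (6.2).

The proof of Proposition 2.1, with the Torelli and monodromy theorems of [Ma], now realizes $\widehat G$ as a symplectic group on a manifold of K3$^{[2]}$-type. The induced action on its Nikulin orbifold has coinvariant lattice $(\pi_*\Lambda)_G\cong B_G$. ∎
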